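# Exact Recovery of Shallow Neural Networks from One Sample per Weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a one-hidden-layer network with $r$ neurons in dimension $n$ from its values on Gaussian inputs. For the quadratic activation this is low-rank recovery from rank-one measurements, and Li, Ma, Chen and Chi asked for comparable guarantees under other activations. The efficient methods known to us need $n\cdot\mathrm{poly}(r)$ samples, although the network has only $nr$ parameters. For nearly orthogonal neurons, and for widths between a large constant and a small power of $n$, we prove exact recovery in almost linear time from $(1+\varepsilon)\alpha_\sigma nr$ samples. Here $\alpha_\sigma$ is an explicit constant of the activation. It equals $1$ for GELU and softplus, which is the information-theoretic limit, and it is below $1.04$ for ReLU. For arbitrary well-conditioned neurons, $O(nr)$ samples suffice. The proof splits the data matrix into a part that behaves like fresh data and a feedback part that the algorithm can compute and cancel.

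## 1 Introduction

We wish to recover a network

$$f(a)=\sum_{j=1}^r v_j\,\sigma(u_j^\top a),\qquad a\in\mathbb R^n,$$

from samples $y_i=f(a_i)$, $1\le i\le m$, with independent inputs $a_i\sim\mathcal N(0,I_n)$. The activation $\sigma$ is known. The unit vectors $u_j$ and the output weights $v_j$ are not. The problem arises in several forms.

- **Rank-one measurements.** For $\sigma(x)=x^2$, the labels are quadratic measurements of a rank-$r$ matrix. Li, Ma, Chen and Chi [1] proved that gradient descent recovers a well-conditioned positive semidefinite matrix from $O(nr^4\log n)$ of them without resampling. They closed by asking about other activations.
- **Teacher–student learning.** This is a standard model for asking how much data it takes to learn features. Statistical physics predicts sharp thresholds for it [8, 9, 10].
- **Multi-index regression.** The label depends on $r$ hidden directions, which must first be detected and then separated [11].

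No method can succeed with substantially fewer than $nr$ samples. We ask whether an efficient method needs more.

### 1.1 Main Contributions

Let $\beta_k$ be the coefficients of $\sigma$ in the orthonormal Hermite basis, and put

$$\Psi(q)=\sum_{k\ge2}\beta_k^2q^k,\qquad \alpha_\sigma=\sup_{0<q<1}\frac{q\,(\Psi(1)-\Psi(q))}{(1-q)\,\Psi'(q)}.\tag{1}$$

We treat activations that are an even function plus a linear one, such as ReLU, leaky ReLU, GELU and softplus.

- **Sample size.** Nearly orthogonal neurons, including random ones, are recovered exactly from $(1+\varepsilon)\alpha_\sigma nr$ samples. For GELU and softplus $\alpha_\sigma=1$, so computational efficiency costs nothing to leading order. For ReLU it costs less than four percent. General well-conditioned networks need $O(nr)$ samples, with no logarithmic factor.
- **Running time.** Accuracy $\eta$ is reached in $O(mn^{1.01}\log(2/\eta))$ operations, while the data consist of about $mn$ numbers. The sample size does not depend on $\eta$.

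To our knowledge, even the order $nr$ is new for efficient exact recovery with these activations.

### 1.2 Reusing Every Sample

At this sample size every iteration must use almost all of the data, so the iterates depend strongly on the input matrix $A$. The leave-one-out argument of [1] shows that such dependence is weak when samples are plentiful. Here it is not weak, and we compute it instead.

The algorithm touches $A$ only through matrix–vector products. On the directions it visits, we write $A=G+F$. Averages over the rows of $G$ agree with Gaussian expectations, even at data-dependent parameters. The feedback $F$ vanishes on the true neurons, and $F^\top$ is nearly a multiple of an isometry. Alongside each direction $w$, the algorithm carries a vector $h\approx Gw$, which lets it evaluate its predictor as if the inputs were new.

Three further arguments lead to exact recovery. An invariant cone shows that power iteration from a random start finds every neuron that stands above the current residual. The fitted network then serves as a control variate, which lowers the residual and exposes weaker neurons. Finally, near the truth the feedback is smaller than the signal by the factor $\sqrt{nr/m}$, so gradient descent contracts at any fixed oversampling.

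### 1.3 Notations

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\odot$ for the entrywise product. The matrix $A\in\mathbb R^{m_0\times n}$ has the training inputs as rows. On $\mathbb R^{m_0}$ we use the normalized quantities

$$\langle x,x'\rangle=\frac1{m_0}\sum_ix_ix_i',\qquad |x|=\langle x,x\rangle^{1/2},\qquad |x|_1=\frac1{m_0}\sum_i|x_i|,$$

and $\Pi$ subtracts the mean of the entries. For a function $f$ on $\mathbb R^n$, the vector $f(A)$ lists its values on the rows of $A$. Scalar functions act entrywise, and $\psi_B$ clips to $[-B,B]$. With $U=[u_1,\dots,u_r]$, the projections onto the range of $U$ and its complement are $P_U$ and $P_\perp$. The symbols $\mathbb E$, $\mathrm{Var}$ and $\mathrm{sd}$ refer to fresh variables $g\sim\mathcal N(0,I_n)$ and $g_0\sim\mathcal N(0,1)$, with everything else frozen. Constants $c,C$ do not depend on $n$ or $r$.

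## 2 Algorithms and Main Results

We assume throughout that

$$\sigma(x)=\beta_0+\beta_1x+\phi(x),$$

where $\phi$ is even and Lipschitz, $\phi'$ is Lipschitz on $(0,\infty)$, and $\beta_2\beta_4\ne0$. This excludes the quadratic activation, whose neurons are in general not identifiable. The ratio in (1) tends to $1$ as $q\to1$ and to $\Psi(1)/(2\beta_2^2)$ as $q\to0$. Hence

$$\max\{1,\ \Psi(1)/(2\beta_2^2)\}\le\alpha_\sigma<\infty.\tag{2}$$

For a known $\kappa\ge2$, we assume that $1\le|v_j|\le\kappa$ and that the singular values of $U$ lie in $[1/\kappa,\kappa]$.

Put $b=\beta_1\sum_jv_ju_j$ and $s_j=\mathrm{sign}(v_j)$. For $X=[x_0,x_1,\dots,x_r]$ and $\bar x_j=x_j/\|x_j\|$, define

$$f_X(a)=x_0^\top a+\sum_{j=1}^rs_j\|x_j\|\,\phi(\bar x_j^\top a).$$

Up to an additive constant, $f=f_{X^\natural}$ for $X^\natural=[b,|v_1|u_1,\dots,|v_r|u_r]$. We identify $X^\natural$ up to permutations and sign flips of its last $r$ columns, which we call the neuron columns. When $\beta_1\ne0$, the orientation of each $u_j$ can then be read off from $b$.

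### 2.1 Message Passing Followed by Gradient Descent

**Stage I** runs in epochs. For $0<q<1$, let

$$\phi_q(x)=\mathbb E\,\phi(\sqrt q\,x+\sqrt{1-q}\,g_0),\qquad \xi_q(x)=\mathbb E\,\phi'(\sqrt q\,x+\sqrt{1-q}\,g_0).$$

An epoch starts from a level $\tau$, a predictor

$$\hat f(a)=\hat b^\top a+\sum_j\hat v_j\phi_{\hat q_j}(\hat w_j^\top a),$$

and a vector $\hat h_j\in\mathbb R^{m_0}$ for each unit vector $\hat w_j$. It forms

$$R=\psi_{\sqrt r\log n}\Big(y-A\hat b-\sum_j\hat v_j\phi_{\hat q_j}(\hat h_j)-c_0\mathbf 1\Big),\qquad k_i=\sum_j\hat v_j\phi_{\hat q_j}'(\hat h_{ji})\,\hat w_j,\tag{3}$$

where the scalar $c_0$ is chosen so that the vector being clipped has $|\cdot|=\tau$. These quantities stay fixed during the epoch. For an odd function $\xi$, define the map $\mathbb T_\xi(w,h)=(w',h')$ by

$$w'=\frac1{m_0}\sum_i\big[R_i\xi(h_i)a_i-R_i\xi'(h_i)w+\xi(h_i)k_i\big],\qquad h'=Aw'-\frac n{m_0}R\odot\xi(h).\tag{4}$$

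Put $\omega=\tau\sqrt{n/m_0}$. For $\xi(x)=x$, the map $\mathbb L=\omega^{-1}\mathbb T_\xi$ is linear. To *normalize* a pair $(w,h)$ is to divide both entries by $\|w\|$.

**Stage II** is gradient descent on the residual $e(X)=\Pi(y-f_X(A))$. Let $\chi=\chi_\lambda$ be the convolution of $\phi'$ with a fixed smooth even probability density rescaled to $[-\lambda,\lambda]$. For $D=[d_0,\dots,d_r]$ and $d_j^\perp=(I-\bar x_j\bar x_j^\top)d_j$, put

$$J^\chi_{X,D}(a)=d_0^\top a+\sum_js_j\big[\phi(\bar x_j^\top a)\,\bar x_j^\top d_j+\chi(\bar x_j^\top a)\,a^\top d_j^\perp\big].$$

With $\phi'$ in place of $\chi$, this is the derivative $J_{X,D}$ of $f_X$ in the direction $D$. We abbreviate $J^\natural_D=J_{X^\natural,D}$. With $\rho_t=\sqrt r(1-\mu^2)^t$, the update is

$$X_{t+1}=\mathrm{Proj}(X_t+\mu\rho_tY_t),\qquad \mathrm{tr}(Y_t^\top D)=\big\langle\psi_B(e(X_t)/\rho_t),\ \Pi J^\chi_{X_t,D}(A)\big\rangle\ \text{ for all }D.\tag{5}$$

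Here Proj is the Frobenius projection that keeps the neuron columns within spectral distance $\delta$ of their initial values. Thus (5) is a projected gradient step for a Huber loss, with the derivative of the activation smoothed.

**Algorithm 1.** The parameters $\alpha,L,N,B,\lambda,\delta,\mu$ are constants. Set $\gamma=\varepsilon/50$, $\iota=n^{-3c_*}$ and $k=\lceil\iota^{-1}\log^2n\rceil$, with $c_*$ as in the theorems below.

Use $m_0=\lceil\alpha nr\rceil$ samples for training, and split the rest evenly into batches $I_0,\dots,I_L$. Let $\hat b$ be the sample covariance of $a_i$ and $y_i$ on $I_0$, and start from $\hat f(a)=\hat b^\top a$.

*Stage I.* For $\ell=0,\dots,L-1$, set $\tau=\tau_\ell=(1-\gamma)^\ell\kappa^2\sqrt{2\Psi(1)r}$, and do the following.

1. **Residual.** Form (3).
2. **Spectral step.** Draw $\theta_*$ uniformly from $[1+\gamma,1+2\gamma]$, and draw a standard Gaussian $\Omega\in\mathbb R^{n\times r}$. Compute $(W_k,H_k)=\mathbb L^k(\Omega,A\Omega)$ column by column. Keep the pairs $(W_kx,H_kx)$ with $x$ in the span of the right singular vectors of $W_k$ whose singular values are at least $\theta_*^k$. Apply $\mathbb L$ once more, and choose a basis $(V,H)$ of the resulting space with $V^\top V=I$.
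3. **Separation.** On $I_{\ell+1}$, estimate the second and fourth Hermite moments of $y$ in the variable $V^\top a$. Decompose them, as in Appendix E, to obtain estimates $\hat v_j$ of $v_j$ and $\hat z_j$ of $V^\top u_j$. With $\hat Z=[\hat z_j]$, let $(w_j,h_j)$ be the columns of $(V\hat Z^{-\top},H\hat Z^{-\top})$. Set $q_j=\|w_j\|^{-2}$ and normalize each pair.
4. **Message passing.** Repeat $N$ times, for every $j$: replace $(w_j,h_j)$ by the normalization of $\mathbb T_{\xi_{q_j}}(w_j,h_j)$, multiplied by $\mathrm{sign}(\hat v_j)$, and set
$$q_j\leftarrow\frac{\hat v_j^2\Psi'(q_j)}{\hat v_j^2\Psi'(q_j)+\omega^2}.\tag{6}$$
The final $(\hat v_j,q_j,w_j,h_j)$ replace the neurons of the predictor.

*Stage II.* Take $s_j=\mathrm{sign}(\hat v_j)$ and $X_0=[\hat b,|\hat v_1|\hat w_1,\dots,|\hat v_r|\hat w_r]$. Run (5) until the first time $T$ with $\rho_T\le n^{-10}$. Then run plain gradient descent on $\frac12|e(X)|^2$ with step size $\mu/r$.

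The algorithm reports failure if a step is undefined.

### 2.2 Performance Guarantees

We work in real arithmetic, and count an evaluation of any of the scalar functions above as one operation.

**Theorem 1.** *Fix $\sigma$, $\kappa$ and $\varepsilon\in(0,1)$. There are constants $r_*,c_*>0$ and a choice of parameters with the following property. Let $r_*\le r\le n^{c_*}$, fix a network with $\|U^\top U-I\|\le n^{-1/4}$, and let*

$$m\ge(1+\varepsilon)\,\alpha_\sigma\,nr.$$

*With probability at least $1-n^{-c_*}$, Algorithm 1 finds the signs $s_j$ and its iterates converge to $X^\natural$. For every $\eta\in(0,1)$, it reaches $\|X_t-X^\natural\|_F\le\eta$ within $O(mn^{1.01}\log(2/\eta))$ operations.*

**Theorem 2.** *The conclusion of Theorem 1 holds without the condition on $\|U^\top U-I\|$ if $m\ge C(\sigma,\kappa)\,nr$. In this case one stops Stage I after step 3 of the first epoch, and starts Stage II with $\hat w_j=V\hat z_j$.*

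**Proposition 1.** *If $\sigma$ is twice continuously differentiable and $\mathbb E\,\sigma''(g_0)^2\le2(\mathbb E\,\sigma''(g_0))^2$, then $\alpha_\sigma=1$. This applies to GELU and softplus. For ReLU and leaky ReLU, $\alpha_\sigma<1.04$. All four activations satisfy our assumptions.*

**Proposition 2.** *Let $\sigma$ be analytic away from $0$, and let $m<nr-r(r+1)/2$. For any nonzero inputs and any output weights, almost every orthonormal $U$ shares its labels with a continuum of other orthonormal matrices.*

These results have the following consequences.

- *No computational–statistical gap.* For GELU and softplus, Theorem 1 and Proposition 2 match to leading order, including the constant.
- *Random and unequal weights.* Independent uniform unit vectors satisfy the hypothesis of Theorem 1 with high probability. The threshold does not depend on the signs or the spread of the $v_j$. The value of $\kappa$ affects only the admissible widths and the other constants.
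- *No resampling in the iterations.* All iterations use the same training set. The batches hold at most an $\varepsilon$ fraction of the required data, and serve only for $\hat b$ and for moments in dimension at most $r$.

## 3 Related Work

Tensor methods for shallow networks go back to [5]. Zhong et al. [2] first estimate the span of the neurons, decompose a tensor inside it, and then run gradient descent on fresh samples. We use their idea of decomposing in the reduced space. Zhang et al. [3] and Fu, Chi and Liang [4] analyze local gradient descent without resampling. Online gradient methods for nearly orthogonal teachers are studied in [6, 7], where the sample size grows with the required accuracy.

| Work | Activation | Sample size | Resampling |
|---|---|---|---|
| [1] | quadratic | $O(nr^4\log n)$ | no |
| [2] | ReLU and others | $n\,\mathrm{poly}(r,\log n)\log(1/\eta)$ | yes |
| [3] | ReLU | $n\,\mathrm{poly}(r,\log n)$ | no |
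| Theorem 2 | ReLU, GELU, softplus | $O(nr)$ | no |
| Theorem 1, nearly orthogonal | ReLU | $1.04\,nr$ | no |
| Theorem 1, nearly orthogonal | GELU, softplus | $(1+\varepsilon)nr$ | no |

*Table 1. Recovery guarantees for well-conditioned networks. Our rows assume $r_*\le r\le n^{c_*}$.*

More is known for the quadratic activation. Iterative thresholding succeeds with $O(nr)$ rank-one projections [15]. Romanov and Gavish [16] observed that message passing nearly reaches the parameter count in matrix sensing. Maillard et al. [17] derived that threshold for quadratic networks of proportional width, and the universality behind their algorithm is studied in [18]. These works use the linearity of the labels in a lifted matrix, which other activations lack.

The recursion (6) is the large-width form of the overlap equations for committee machines, and we do not claim it as new. See [8, 9] for fixed width and [10] for replica predictions at proportional width. Thresholds for weak recovery with a fixed number of indices appear in [11, 12, 13], and [12] obtains spectral methods by linearizing message passing, as our step 2 does. Large computational gaps in single- and multi-index models are studied in [14]. Our contribution is a finite-sample proof, with growing width and no side information, that runs from a random start to exact recovery.

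Lemma 1 below repackages the conditioning technique of Bolthausen [19] and Bayati and Montanari [20]. Its use for general first-order methods is in the spirit of [21]. Completing projected Gaussian vectors with auxiliary variables follows Li and Wei [22].

## 4 Outline of Theoretical Analysis

We take $\alpha=(1+\varepsilon/2)\alpha_\sigma$ for Theorem 1. For Theorem 2 we take $\varepsilon=1/2$, a large constant $\alpha$, and $m\ge2\alpha nr$. The constants are chosen in the order $B,\lambda,\delta,\mu$, then $L$ (or the large $\alpha$), then $N$, $c_*$ and $r_*$.

A quantity is *negligible* if it is $O(n^{-a})$ for some $a>0$ that does not depend on $c_*$. Since $c_*$ is chosen afterwards, a negligible quantity stays negligible when raised to a fixed positive power, or multiplied by a fixed power of $n^{c_*}\log n$. We do this only a bounded number of times. We write $o(1)$ for quantities that tend to zero as $r\to\infty$, uniformly in $n\ge r^{1/c_*}$.

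All statements below hold outside an event of probability $O(n^{-2c_*})$. In particular, we assume $\|A\|\le3\sqrt{m_0}$.

### 4.1 Splitting the Data Matrix

A *right query* is a product $Aw$, and a *left query* is a product $A^\top x$. Put $K=\lfloor n^{1/100}\rfloor$.

**Lemma 1.** *Suppose a procedure makes at most $K$ queries of each kind, each chosen from earlier answers and from randomness independent of $A$. On an enlarged probability space, there are $K$-dimensional subspaces $\mathcal V$ and $\mathcal W$ containing the right and left query vectors, and a decomposition $A=G+F$, such that:*

1. *$G$ vanishes on $\mathcal V^\perp$, and in the Gram–Schmidt basis of $\mathcal V$ it is an $m_0\times K$ standard Gaussian matrix.*
2. *$F\mathcal V\subset\mathcal W$, and $Fw=0$ whenever $w$ is queried before the first left query.*
3. *With probability at least $1-3e^{-K/2}$, $\big|\|F^\top x\|-\sqrt n\|x\|\big|\le5\sqrt K\|x\|$ for all $x\in\mathcal W$.*

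We apply the lemma to Algorithm 1 together with some queries made only in the analysis. We begin by querying $u_1,\dots,u_r$ and $\hat b$, which reveals the training labels. The answer to every left query is then used as a right query. Appendices C and E each add one auxiliary power iteration. The total is $n^{O(c_*)}\log^2n\le K$.

It follows that $FU=0$ and $F\hat b=0$. Moreover, for $w\in\mathcal V$ and for $x$ in the span of the left query vectors,

$$|Fw|\le(1+\nu)\sqrt{n/m_0}\,\|P_\perp w\|,\qquad \|FF^\top x-nx\|\le\nu n\|x\|,\tag{7}$$

with $\nu$ negligible. The first bound follows from parts 2 and 3 by duality. For the second, note that $F^\top x=A^\top x-G^\top x$ lies in $\mathcal V$, so $FF^\top x$ lies in $\mathcal W$.

Let $g_i\in\mathcal V$ be the rows of $G$. Since $K$ is small, averages over the $g_i$ equal Gaussian expectations up to negligible errors, uniformly over parameters in $\mathcal V$. This is Lemma 6.

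### 4.2 Local Geometry and Error Contraction

**Lemma 2.** *Suppose that $m_0\ge nr$ and that, for all $D$,*

$$\frac{nr}{m_0}\Psi'(1)\sum_{j\ge1}\|P_\perp d_j\|^2\le(1-\gamma)^2\,\mathrm{Var}(J^\natural_D).\tag{8}$$

*There are $B,\lambda,\delta,\mu$, depending only on $\sigma,\kappa,\varepsilon$, with the following property. Suppose Stage II starts with the correct signs, with $\|X_0-X^\natural\|_F\le\sqrt r$, and with neuron columns within spectral distance $\delta$ of those of $X^\natural$. Then $\|X_t-X^\natural\|_F\le\rho_t$ for $t\le T$, and $\|X_t-X^\natural\|_F\le n^{-10}(1-\mu^2/r)^{t-T}$ for all $t\ge T$.*

### 4.3 Reducing the Residual via Induction

The induction hypotheses at the start of epoch $\ell$ are

$$\|[\hat w_j]_j\|\le2,\qquad |\hat v_j|\le2\kappa,\qquad c\le\hat q_j\le1-c,\tag{9a}$$

$$|\hat h_j-G\hat w_j|\ \text{ is negligible for every }j,\tag{9b}$$

$$\mathrm{Var}(f-\hat f)\le(1-\gamma)\tau_\ell^2.\tag{9c}$$

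Put $M=\mathbb E[\nabla f(g)g^\top]=\sqrt2\beta_2\sum_jv_ju_ju_j^\top$. The next lemma describes one application of (4).

**Lemma 3.** *Assume (9), and write $\Gamma=h-Gw$ and $\Gamma'=h'-Gw'$.*

*(a) Let $(w',h')=\mathbb T_{\xi_q}(w,h)$ be computed in step 4, with $c\le q\le1-c$, $\|w\|=1$ and $|\Gamma|$ negligible. Then $|\Gamma'|$ is negligible and, up to a negligible error,*

$$w'=\mathbb E[\xi_q(w^\top g)\nabla f(g)]+m_0^{-1}F^\top(R\odot\xi_q(h)).$$

*(b) Let $(w',h')=\mathbb L(w,h)$, where $(w,h)$ is any linear combination of pairs to which the procedure applies $\mathbb L$. For a negligible $\nu$,*

$$\|P_Uw'-Mw/\omega\|\le\nu\|w\|+r|\Gamma|,$$

$$\big|\,\|P_\perp w'\|-\|w\|\,\big|\le o(1)\|w\|+r\log n\,|\Gamma|,$$

$$|\Gamma'|\le(1+o(1))|\Gamma|+\nu\|w\|.$$

Let $S=\{j:\sqrt2|\beta_2v_j|>\theta_*\omega\}$ be the set of neurons visible in the epoch. In the setting of Theorem 2, $S=\{1,\dots,r\}$ because $\alpha$ is large.

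**Lemma 4.** *Assume (9). Then $V$ has $|S|$ columns. For every unit $x$ and $w=Vx$, the quantities $|Hx-Gw|$ and $u_j^\top w$, $j\notin S$, are negligible, and*

$$\|P_Uw\|\ge\gamma/5,\qquad c\,\omega\le\|P_\perp w\|\le C\omega,$$

*where $c,C$ depend only on $\sigma,\kappa,\varepsilon$. After relabeling and sign flips, $\hat v_j-v_j$ and $\hat z_j-V^\top u_j$ are negligible for $j\in S$.*

**Lemma 5.** *In the setting of Theorem 1, let $N$ be large enough. Then (9) at epoch $\ell$ implies (9) at epoch $\ell+1$. If $S=\{1,\dots,r\}$, the new directions satisfy $\|[\hat w_j]_j-U\|\le C\omega$, where $C$ depends only on $\sigma,\kappa,\varepsilon$.*

### 4.4 Initialization and Proof of the Theorems

We have $\mathbb E[f(g)g]=b$ and $\mathrm{Var}f=O(r)$. By Chebyshev's inequality, $P_U\hat b-b$ is negligible and the sample variance of the labels in $I_0$ is $O(r)$. Given those labels, $P_\perp\hat b$ is Gaussian with variance $O(r/|I_0|)=O(1/n)$ per coordinate. Hence $\|\hat b-b\|=O(1)$. Schur's inequality (Appendix A) gives

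$$\mathrm{Var}\big(f(g)-\hat b^\top g\big)=\sum_{j,l}v_jv_l\Psi(u_j^\top u_l)+\|b-\hat b\|^2\le\kappa^4\Psi(1)r+O(1).$$

So (9) holds for $\ell=0$.

*Proof of Theorem 1.* Apply Lemma 5 for $L$ epochs. As $L$ grows, the last value of $\omega$ tends to zero. For a large constant $L$, all neurons are therefore visible in the last epoch, and $X_0$ meets the starting conditions of Lemma 2.

It remains to check (8). The function $J^\natural_D$ is the sum of $d_0^\top g$, an even function of $P_Ug$, and $\sum_js_j\phi'(u_j^\top g)\,g^\top P_\perp d_j$. These three terms are uncorrelated. The last has variance

$$\sum_{j,l}s_js_l\Psi'(u_j^\top u_l)\,d_j^\top P_\perp d_l=(\Psi'(1)+o(1))\sum_{j\ge1}\|P_\perp d_j\|^2.$$

Since $nr/m_0\le(1+\varepsilon/2)^{-1}\le(1-\gamma)^3$, condition (8) holds and Lemma 2 applies.

Up to time $T$ there are at most $2K$ queries, each costing $O(mn)$, and the other work is smaller. The last phase costs $O(mnr^2\log(2/\eta))$. ∎

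*Proof of Theorem 2.* Here $\omega^2\le2\kappa^4\Psi(1)/\alpha$. By Lemma 4, the ranges of $V$ and $U$ have the same dimension and $\|P_\perp V\|\le C\omega$. Hence $\|VV^\top U-U\|\le C\kappa\omega$. For large $\alpha$, the starting conditions of Lemma 2 hold, and (8) follows from Lemma 9(a). ∎

## 5 Conclusions

Wide GELU and softplus networks with nearly orthogonal neurons can be recovered exactly, in almost linear time, from asymptotically one sample per weight. For ReLU, four percent more samples suffice.

Several questions remain. Numerically $\alpha_{\mathrm{ReLU}}\approx1.031$, and we do not know whether this small gap is necessary. The exponent $c_*$ is small and depends on $\varepsilon$, and we have not tried to optimize any constant. We have not found the sharp constant for correlated neurons, and we have not treated biases, label noise or non-Gaussian inputs. Our theorems also say nothing about plain gradient descent from a random start.

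## Appendices

## A Technical Lemmas

We use the following standard facts.

- The Gaussian Poincaré inequality holds in $L^2$ and $L^4$: $\|\Phi-\mathbb E\Phi\|_{L^p}\le C\|\nabla\Phi\|_{L^p}$. Lipschitz functions of $g$ have Gaussian tails.
- Schur's inequality: $\|P\odot Q\|\le\max_jP_{jj}\,\|Q\|$ for positive semidefinite $P$.
- The singular values of a $p\times s$ standard Gaussian matrix, $p\ge s$, lie in $\sqrt p\pm(\sqrt s+t)$ with probability at least $1-2e^{-t^2/2}$. The smallest one exceeds $t/\sqrt s$ with probability at least $1-Ct$.

The function $\chi_\lambda$ is odd, bounded by $C$, and $C/\lambda$-Lipschitz. It is within $C\lambda$ of $\phi'$ outside $[-\lambda,\lambda]$. In particular, $\|\chi_\lambda-\phi'\|_{L^2}\le C\sqrt\lambda$.

**Lemma 6 (uniform law of large numbers).** *Let $\{\Phi_\vartheta\}$ be a deterministic family of functions on $\mathbb R^K$, indexed by a subset of the ball of radius $K^{10}$ in $\mathbb R^{K^3}$. Suppose that $|\Phi_\vartheta(g)|$ and the Lipschitz constant of $\vartheta\mapsto\Phi_\vartheta(g)$ are at most $K^{10}(1+\|g\|)^{10}$. With probability $1-O(1/n)$, the average of $\Phi_\vartheta$ over $m_0$ independent standard Gaussian vectors is within $n^{-1/4}$ of its mean, for all $\vartheta$.*

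*Proof.* Restrict the functions to $\|g\|\le K$. With probability $1-O(1/n)$ this changes no sample, and it changes the means by $O(1/n)$. The restricted functions are bounded by $CK^{20}$. A $1/n$-net of the parameter set has logarithmic size $O(K^3\log n)$. Hoeffding's inequality and a union bound give a uniform deviation of $O(K^{22}n^{-1/2})$. ∎

We apply this to $O(\log n)$ families. Their parameters are $O(r)$ scalars and the coordinates of $O(r)$ vectors in $\mathcal V$. The $u_j$ are queried first and have deterministic coordinates, so no continuity in $u_j^\top g$ is needed.

**Lemma 7 (robust Jennrich algorithm [23, 24]).** *Fix $\kappa'\ge1$. There are a constant $C$ and a randomized polynomial-time algorithm with the following property. Let $\mathsf T=\sum_{j=1}^sv_jz_j^{\otimes4}$ be a tensor on $\mathbb R^s$, where the $|v_j|$ and the singular values of $[z_j]$ lie in $[1/\kappa',\kappa']$. Given $\mathsf T$ up to Frobenius error $(t/(Cs))^C$, with $0<t<1$, the algorithm returns every term $v_jz_j^{\otimes4}$ up to error $t$, with probability at least $2/3$.*

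Running the algorithm $O(\log n)$ times, and keeping an output close to a majority of the others, lowers the failure probability to $1/n$.

**Lemma 8 (decorrelation).** *Assume (9a), and let $\varrho=f-\hat f-c_0$ satisfy $\mathbb E\varrho^2=O(r)$. Let $Q(g)=\sum_jx_j\xi_j(w_j^\top g)$, where $\|x\|=1$, $\|[w_j]\|\le C$, and the $\xi_j$ are odd with $|\xi_j'|,|\xi_j''|\le C$. Then*

$$\mathbb E[\varrho^2Q^2]=\mathbb E\varrho^2\;\mathbb EQ^2+o(r).$$

*Proof.* Let $g_t=tg+\sqrt{1-t^2}\,g'$, with $g'$ an independent copy of $g$. The Gaussian covariance identity gives

$$\mathrm{Cov}(\varrho^2,Q^2)=4\int_0^1\mathbb E\big[\varrho(g)\,Q(g_t)\,\nabla\varrho(g)^\top\nabla Q(g_t)\big]\,dt.$$

We have $\|\nabla\varrho\|\le C\sqrt r$ and $\|\nabla Q\|\le C$. Hence $\|\varrho\|_{L^4}\le C\sqrt r$ and $\|Q\|_{L^4}\le C$. It suffices to show that the inner product of the gradients is $o(\sqrt r)$ in $L^2$.

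In $\nabla\varrho$, drop $b-\hat b$ and replace $\phi'$ by $\chi_\lambda$, with $\lambda=r^{-1/3}$ in this proof. The change is $O(r^{1/3})$ in $L^2$. The resulting vector field $\Lambda$ is odd and $Cr^{1/3}$-Lipschitz, so $\mathbb E(w_j^\top\Lambda)^2\le Cr^{2/3}$.

The function $\Lambda(g)^\top\nabla Q(g_t)$ is odd in $(g,g')$. Its squared gradient is at most $Cr^{2/3}+C\sum_jx_j^2(w_j^\top\Lambda)^2$. By the Poincaré inequality, its $L^2$ norm is $O(r^{1/3})$. ∎

**Lemma 9 (the population Jacobian).** *Let $\|D\|_F\le1$, and let the neuron columns of $X$ be within spectral distance $2\delta$ of those of $X^\natural$, with $\delta$ small. The following hold with constants depending only on $\sigma$ and $\kappa$.*

*(a) $c\|D\|_F\le\mathrm{sd}(J^\natural_D)\le C\|D\|_F$.*

*(b) $\mathrm{sd}(J^\chi_{X,D}-J_{X,D})\le C\sqrt\lambda$. Also $\mathrm{sd}(J_{X,D}-J^\natural_D)\to0$ as $\delta\to0$, uniformly in $n,r,X,D$.*

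*(c) The centered variable $J=J_D^\natural-\mathbb EJ_D^\natural$ satisfies $\|J-\psi_B(J)\|_{L^2}\le CB^{-1/5}$.*

*Proof.* The term $d_0^\top g$ is orthogonal to the other terms, which are even, so we may ignore it in (a) and (b).

Let $\zeta\in L^2$ have mean zero and Hermite coefficients $\zeta_k$, and put $\Upsilon(t)=\sum_k\zeta_k^2t^k$. Take unit vectors $x,x'$ with $t=x^\top x'$, and vectors $d\perp x$ and $d'\perp x'$. Then $\mathbb E[\zeta(x^\top g)\zeta(x'^\top g)]=\Upsilon(t)$, and

$$\mathbb E\big[\zeta(x^\top g)(d^\top g)\,\zeta(x'^\top g)(d'^\top g)\big]=\Upsilon(t)\,d^\top d'+\Upsilon'(t)(x^\top d')(x'^\top d).\tag{10}$$

The last term is read as zero if $x=x'$. For polynomials, (10) follows from two integrations by parts, and the general case follows by approximation.

*Upper bounds.* Let $\bar X=[\bar x_1,\dots,\bar x_r]$ and $t_{jl}=\bar x_j^\top\bar x_l$. Since $\bar X$ is well conditioned, $|t_{jl}|\le1-c$ for $j\ne l$, and so $|\Upsilon'(t_{jl})|\le C\Upsilon(1)$. By Schur's inequality, the matrix $[\Upsilon(t_{jl})]$ has norm at most $\Upsilon(1)\|\bar X\|^2$. Also $\sum_{j,l}(\bar x_j^\top d_l^\perp)^2\le C\|D\|_F^2$. Therefore both

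$$\sum_js_j\zeta(\bar x_j^\top g)\,\bar x_j^\top d_j\qquad\text{and}\qquad\sum_js_j\zeta(\bar x_j^\top g)\,g^\top d_j^\perp\tag{11}$$

have $L^2$ norm at most $C\|\zeta\|_{L^2}\|D\|_F$. Taking $\zeta=\phi$, $\phi'$ and $\chi-\phi'$ proves the upper bound in (a) and the first claim in (b).

*Continuity.* Fix $\zeta$, and let $X,X'$ both be as in the lemma. We show that the covariance between the values of either sum in (11) at $X$ and at $X'$ tends uniformly to its value at $X=X'=X^\natural$. Expanding the square then gives the second claim in (b).

The matrix of the $t_{jl}=\bar x_j^\top\bar x_l'$ is within $C\delta$ in spectral norm of the matrix of the $t^\natural_{jl}=u_j^\top u_l$. The matrix $[\Upsilon(t_{jl})]$ converges in spectral norm as well. This is clear for its linear part and for its diagonal. The remaining off-diagonal differences are at most $C(|t_{jl}|+|t^\natural_{jl}|)\,|t_{jl}-t^\natural_{jl}|$, and these have row and column sums $O(\delta)$.

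Consider next the last term of (10). Off the diagonal, $\Upsilon'(t_{jl})$ changes by $O(\delta)$, and the matrices formed by the other two factors change by $O(\delta)$ in Frobenius norm. The diagonal terms are at most $(1-t_{jj}^2)\Upsilon'(t_{jj})\|d_j\|^2$. By dominated convergence, $(1-t^2)\Upsilon'(t)\to0$ as $t\to1$.

*Lower bound.* The variance of the fourth Hermite component of $J^\natural_D$ is

$$\beta_4^2\,\Big\|\sum_js_j\,\mathrm{sym}(u_j^{\otimes3}\otimes\tilde d_j)\Big\|_F^2,\qquad \tilde d_j=(u_j^\top d_j)u_j+4d_j^\perp.$$

Apply to each tensor factor a linear map, with singular values in $[1/\kappa,\kappa]$, that makes the $u_j$ orthonormal. The $r$ summands become orthogonal, and the $j$th has norm at least $\|\tilde d_j\|/(2\kappa)\ge\|d_j\|/(2\kappa)$. This completes (a).

*Tails.* The gradient of $J^\chi_{X^\natural,D}$ has $L^4$ norm at most $C/\lambda$. The only term for which this is not immediate is $\sum_js_j\chi(u_j^\top g)d_j^\perp$. Each of its coordinates is odd, with Lipschitz constant at most $C/\lambda$ times the norm of the corresponding row of $[d_j^\perp]$, which gives the bound.

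Hence the centered version of $J^\chi_{X^\natural,D}$ has $L^4$ norm at most $C/\lambda$. The function $x-\psi_B(x)$ is $1$-Lipschitz and at most $x^2/B$ in modulus. So the norm in (c) is at most $C\sqrt\lambda+C/(\lambda^2B)$ for every $\lambda$. Take $\lambda=B^{-2/5}$. ∎

## B Proof of Lemma 1

By Gram–Schmidt and padding, we may assume that the right queries $p_1,\dots,p_K$ are orthonormal, and likewise the left queries $x_1,\dots,x_K$. Write $i\prec j$ if $x_i$ is asked before $p_j$. Given the past, the compression of $A$ to the orthogonal complements of the earlier query vectors is standard Gaussian. This follows by induction, since each answer reveals one row or one column of that compression.

Let $\Xi$ be an independent $K\times K$ standard Gaussian matrix, and define

$$g^{(j)}=Ap_j+\sum_{i:\,i\prec j}(\Xi_{ij}-x_i^\top Ap_j)\,x_i,\qquad h^{(i)}=A^\top x_i+\sum_{j:\,i\not\prec j}(\Xi_{ij}-x_i^\top Ap_j)\,p_j.$$

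Each $\Xi_{ij}$ is used once, at the later of its two queries. So each of these vectors is standard Gaussian given everything before it. The $g^{(j)}$ are therefore independent, and so are the $h^{(i)}$.

Put $G=\sum_jg^{(j)}p_j^\top$ and $F=A-G$. Part 1 holds by construction. Part 2 holds because $Fp_j$ is a combination of the $x_i$ with $i\prec j$.

Finally, $x_i^\top g^{(j)}$ equals $\Xi_{ij}$ if $i\prec j$, and equals $x_i^\top Ap_j$ otherwise. Hence

$$F^\top x_i=h^{(i)}-\sum_{j=1}^K\Xi_{ij}\,p_j.$$

With probability at least $1-3e^{-K/2}$, the singular values of $[h^{(i)}]$ lie in $\sqrt n\pm2\sqrt K$ and $\|\Xi\|\le3\sqrt K$. This gives part 3. ∎

## C Proof of Lemma 2

Let $X$ and $D$ be as in Lemma 9, with columns in $\mathcal V$. Given $\lambda$, we choose $\delta\le\lambda^2$ so small that both quantities in Lemma 9(b) are $O(\sqrt\lambda)$. Write $x\simeq x'$ if $|\Pi(x-x')|_1\le C\sqrt\lambda$. In this appendix, $c$ and $C$ depend only on $\sigma,\kappa,\varepsilon$. By (7),

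$$|F\bar x_j|\le C\delta/\sqrt r,\qquad |Fd_j|\le C\|d_j\|/\sqrt r.\tag{12}$$

**Linearization.** Put $\pi=\sum_{j\ge1}s_j\chi(G\bar x_j)\odot Fd_j$. We claim that $x\simeq J^\natural_D(G)+\pi$ for each of the following vectors $x$:

1. $J^\chi_{X,D}(A)$;
2. $e(X)/\rho_t$, when $D=(X^\natural-X)/\rho_t$;
3. $J^\natural_D(A)$, when $X=X^\natural$.

For the first, substitute $A=G+F$. The vector $J^\chi_{X,D}(A)-J^\chi_{X,D}(G)-\pi$ consists of $Fd_0$ and of terms whose $|\cdot|_1$ norms are at most $C\lambda^{-1}|F\bar x_j|\,\|d_j\|$. By (12), their total is $O(\delta/\lambda)+o(1)$. Lemmas 6 and 9(b) give $J^\chi_{X,D}(G)\simeq J^\natural_D(G)$.

For the second, $f(A)=f(G)$. Up to a constant, $(f-f_X)/\rho_t$ is the average of $J_{X',D}$ over $X'$ in the segment from $X$ to $X^\natural$. Lemmas 6 and 9(b) therefore give $(f-f_X)(G)/\rho_t\simeq J^\natural_D(G)$. Here Lemma 6 is applied for each $t\le T$ with $D$ as the parameter, so the Lipschitz constants do not depend on $\rho_t$.

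Since $Fx_j=-\rho_tFd_j$, we also have

$$\frac{f_X(G)-f_X(A)}{\rho_t}=Fd_0+\sum_{j\ge1}s_j\,\chi_j^*\odot Fd_j,$$

where $\chi^*_{ji}$ is the divided difference of $\phi$ between $g_i^\top\bar x_j$ and $a_i^\top\bar x_j$. The regularity of $\phi'$ gives

$$|\chi^*_{ji}-\chi(g_i^\top\bar x_j)|\le C\big(\lambda+|(F\bar x_j)_i|/\lambda+\mathbf 1\{|g_i^\top\bar x_j|\le\lambda\}\big).$$

Apply Lemma 6 to a Lipschitz majorant of the indicator. This yields $|\chi_j^*-\chi(G\bar x_j)|\le C\sqrt\lambda$. Cauchy–Schwarz and (12) finish the second case. The third case is the same, with $\chi_j^*=\phi'(Gu_j)$.

**Size of the feedback.** The function $r^{-1}\sum_j\chi(\bar x_j^\top g)^2$ has mean $\Psi'(1)+O(\sqrt\lambda)$. By the Poincaré inequality its variance is $O(1/(r\lambda^2))$. So it is at most $\Psi'(1)+C\sqrt\lambda$ on all but an $o(1)$ fraction of the rows $g_i$.

Let $\pi'$ equal $\pi$ on the good rows and zero elsewhere. Since $|\pi|\le C$, we have $|\pi-\pi'|_1=o(1)$. Cauchy–Schwarz in each row, together with (7) and (8), gives

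$$|\pi'|\le(1-\gamma)\,\mathrm{sd}(J^\natural_D)+C\sqrt\lambda.$$

Put $p=\Pi(J^\natural_D(G)+\pi')$. By Lemmas 6 and 9(c),

$$|\psi_B(p)|\ge|\psi_B(\Pi J^\natural_D(G))|-|\pi'|\ge\gamma\,\mathrm{sd}(J^\natural_D)-CB^{-1/5}-C\sqrt\lambda.$$

If $x\simeq p$, then $|\psi_B(\Pi x)|^2\ge|\psi_B(p)|^2-CB\sqrt\lambda$. Choose $B$ large and then $\lambda$ small. By Lemma 9(a), there is $c_1>0$, independent of $B$ and $\lambda$, such that all three vectors $x$ above satisfy

$$|\psi_B(\Pi x)|^2\ge c_1\|D\|_F^2-c_1/8.\tag{13}$$

**Contraction up to time $T$.** Suppose that $D=(X^\natural-X_t)/\rho_t$ has $\|D\|_F\le1$. We have $J^\chi_{X_t,D}(A)\simeq e(X_t)/\rho_t$ and $x\psi_B(x)\ge\psi_B(x)^2$. For small $\lambda$, (13) therefore gives

$$\mathrm{tr}(Y_t^\top D)\ge c_1\|D\|_F^2-c_1/4.$$

The first case of the claim also shows that $|\Pi J^\chi_{X_t,D'}(A)|_1\le C$ for every unit $D'$ with columns in $\mathcal V$. The columns of $Y_t$ lie in $\mathcal V$, so $\|Y_t\|_F\le CB$. For small $\mu$,

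$$\|D-\mu Y_t\|_F^2\le(1-2\mu c_1)\|D\|_F^2+\mu c_1/2+C\mu^2B^2\le(1-\mu^2)^2.$$

The constraint set is convex and contains $X^\natural$, so the projection does not increase the error. It clips singular values, so it keeps the columns in $\mathcal V$. This proves the bound for $t\le T$.

**All later times.** Let $\mathcal J$ be the linear map $D\mapsto\Pi J_D^\natural(A)$, defined on all matrices $D$. Then $\|\mathcal J\|^2\le Cr$. Add to the queries $\lceil r^2\log^2n\rceil$ steps of the power method for $I-\mathcal J^*\mathcal J/(2Cr)$, started at an independent Gaussian matrix.

With probability $1-O(1/n)$, the normalized start has a component of size at least $n^{-3}$ along a bottom eigenvector of $\mathcal J^*\mathcal J$. The final normalized iterate $D$ then satisfies $|\mathcal JD|^2\le\lambda_{\min}(\mathcal J^*\mathcal J)+o(1)$. Its columns lie in $\mathcal V$, so (13) gives $\lambda_{\min}(\mathcal J^*\mathcal J)\ge c_1/2$.

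With probability $1-O(1/n)$, all $|a_i^\top u_j|\ge n^{-4}$ and all $\|a_i\|\le2\sqrt n$. In the ball of radius $n^{-10}$ around $X^\natural$, no $a_i^\top x_j$ with $j\ge1$ changes sign. The Jacobian of $e$ is $O(n)$-Lipschitz there. So $\frac12|e|^2$ is $c_1/4$-strongly convex and $Cr$-smooth on the ball. For small $\mu$, each gradient step of size $\mu/r$ reduces the distance to $X^\natural$ by the factor $1-\mu^2/r$. ∎

## D Proof of Lemma 3

By (9b), the vector being clipped in (3) is negligibly far from $\varrho(G)$, where $\varrho=f-\hat f-c_0$. By (9c) and Lemma 6, a suitable $c_0$ exists, and $\mathbb E\varrho^2-\tau^2$ is negligible. Since $\varrho$ is $C\sqrt r$-Lipschitz, Gaussian concentration and Lemma 6 show that $|R-\varrho(G)|$ is negligible. Similarly, the $k_i$ are negligibly far in mean square from $k(g_i)$, where $k=\nabla\hat f-\hat b$.

We may therefore replace $R_i$ and $k_i$ by $\varrho(g_i)$ and $k(g_i)$ in the averages below. The errors are bounded by Cauchy–Schwarz, using $|R_i|\le\sqrt r\log n$ and the fact that the empirical fourth moments of $g_i^\top x$ are at most $4$ for unit $x$.

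Put $x=R\odot\xi(h)$. Then $w'=m_0^{-1}F^\top x+\Sigma$, where

$$\Sigma=\frac1{m_0}\sum_i\big[R_i\xi(h_i)g_i-R_i\xi'(h_i)w+\xi(h_i)k_i\big]\in\mathcal V.$$

Moreover,

$$\Gamma'=Fw'-\frac n{m_0}x=F\Sigma+\frac1{m_0}(FF^\top x-nx).\tag{14}$$

Since $\mathbb E\,\xi(w^\top g)=0$, Gaussian integration by parts gives

$$\mathbb E\big[\varrho\,\xi(w^\top g)\,g-\varrho\,\xi'(w^\top g)\,w+\xi(w^\top g)\,k(g)\big]=\mathbb E[\xi(w^\top g)\nabla f(g)].\tag{15}$$

The right side lies in the range of $U$.

(a) The functions $\xi_q$ and $\xi_q'$ are bounded and Lipschitz, so replacing $h$ by $Gw$ costs a negligible error. By Lemma 6, $\Sigma$ is negligibly far from (15). This gives the formula for $w'$. By (7) and (14), $|\Gamma'|$ is negligible.

(b) For $\xi(x)=x$, the same argument gives

$$\Sigma=Mw+\frac1{m_0}\sum_i\Gamma_i(R_ig_i+k_i),$$

up to a negligible multiple of $\|w\|$. For unit $z\in\mathcal V$, Lemmas 6 and 8 give $|R\odot Gz|=(1+o(1))\tau$. Also $\mathbb E(z^\top k)^2=O(1)=o(\tau^2)$, because $k$ is odd and $C$-Lipschitz. So the term containing $\Gamma$ has norm at most $(1+o(1))\tau|\Gamma|$.

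The vector $m_0^{-1}F^\top x$ is orthogonal to the range of $U$. Its norm is $(1+o(1))\sqrt{n/m_0}\,|R\odot Gw+R\odot\Gamma|$. Dividing by $\omega=\tau\sqrt{n/m_0}$ gives the first two inequalities. The third follows from (7) and (14). ∎

## E Proof of Lemma 4

**An invariant cone.** With probability $1-O(r\iota)$, no eigenvalue of $M/\omega$ has modulus within $2\iota$ of $\theta_*$. Let $P_+$ project onto the eigenvectors with eigenvalue modulus above $\theta_*$. Let $s$ be its rank, and put $P_-=P_U-P_+$.

Take $\nu=n^{-a}$ in Lemma 3(b), with $a\le1$. For a pair $(w,h)$, define

$$\mathsf p=\|P_+w\|,\qquad \mathsf s=\max\Big\{\nu^{-1/2}|\Gamma|,\ \nu^{-1/4}\|P_-w\|,\ \tfrac\gamma4\|P_\perp w\|\Big\},\qquad \mathsf n=\max\{\mathsf p,\mathsf s\}.$$

Then $\|w\|\le(1+4/\gamma+o(1))\,\mathsf n$. After an application of $\mathbb L$, Lemma 3(b) bounds the three entries of $\mathsf s$ by

$$(1+o(1))\,\mathsf n,\qquad(\theta_*-2\iota+Cr\nu^{1/4})\,\mathsf n,\qquad(1+\gamma/4+o(1))\,\mathsf n.$$

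Since $r\nu^{1/4}=o(\iota)$, we obtain

$$\mathsf s'\le(\theta_*-\iota)\,\mathsf n,\qquad \mathsf p'\ge(\theta_*+2\iota)\,\mathsf p-\iota\,\mathsf n.$$

Thus the cone $\{\mathsf s\le\mathsf p\}$ is invariant, and inside it $\mathsf p$ grows by a factor of at least $\theta_*+\iota$ per step. An orbit that is outside the cone at time $k$ was outside at all earlier times. Along such an orbit, $\mathsf n$ grows by a factor of at most $\theta_*-\iota$ per step.

**The random start enters the cone.** For unit $x$, the pair $(\Omega x,A\Omega x)$ has $\mathsf n\le n^2$. If $(W_kx,H_kx)$ is outside the cone, then

$$\|W_kx\|\le Cn^2(\theta_*-\iota)^k<\theta_*^k.$$

So the space kept in step 2 lies in the cone. The map $(w,h)\mapsto P_+w$ is injective on that space, and its dimension is at most $s$.

For the converse, add to the queries the orbit of $(U,AU)$ under $\mathbb L$. For $w$ in the range of $P_+$, the pair $(w,Aw)$ has $\mathsf s=0$. Let $\mathcal P$ be the $n\times n$ matrix that sends $w$ to $P_+$ times the first entry of $\mathbb L^k(w,Aw)$. By the growth inside the cone, $\mathcal P$ has $s$ singular values of size at least $(\theta_*+\iota)^k$.

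The matrix $\mathcal P$ is independent of $\Omega$. With probability $1-O(1/n)$, the matrix $P_+W_k=\mathcal P\Omega$ therefore has $s$ singular values of size at least $n^{-2}(\theta_*+\iota)^k\ge\theta_*^k$. So the dimension is exactly $s$.

In the cone, $\|P_+w\|\ge\gamma\|w\|/5$, while $|\Gamma|$ and $\|P_-w\|$ are negligible multiples of $\|w\|$. The last application of $\mathbb L$ sends $w$ to $w'$ with $\|P_\perp w'\|=(1+o(1))\|w\|$. The nonzero eigenvalues of $M$ have modulus between two constants, so $c\|w\|\le\omega\|w'\|\le C\|w\|$. This proves the displayed bounds of the lemma.

In the setting of Theorem 2, $P_+=P_U$. In the setting of Theorem 1, $Mu_j-\sqrt2\beta_2v_ju_j$ is negligible. By the spectral gap at $\theta_*$, the vector $P_+u_j$ is negligible for $j\notin S$, and $P_-u_j$ is negligible for $j\in S$. Hence $s=|S|$, and $V^\top u_j$ is negligible for $j\notin S$.

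**Separation.** Put $z_j=V^\top u_j$, and let $\mathrm{He}_p$ be the monic Hermite tensor of order $p$. Then

$$\mathsf T_p:=\frac{\mathbb E[f(g)\,\mathrm{He}_p(V^\top g)]}{\sqrt{p!}\,\beta_p}=\sum_jv_jz_j^{\otimes p},\qquad p=2,4.$$

The batch $I_{\ell+1}$ is independent of $V$. By Chebyshev's inequality, the sample versions of $\mathsf T_2$ and $\mathsf T_4$ have negligible error with probability $1-O(n^{-1/2})$. The terms with $j\notin S$ are negligible. The square matrix $[z_j]_{j\in S}$ has singular values in $[\gamma/(6\kappa),\kappa]$.

Lemma 7 now gives the directions $\pm z_j/\|z_j\|$ and the numbers $v_j\|z_j\|^4$, up to negligible errors. Expanding $\mathsf T_2$ in the basis of these directions gives the numbers $v_j\|z_j\|^2$. Ratios then give $\|z_j\|$ and $v_j$. These are the estimates used in step 3. ∎

## F Proof of Lemma 5

Put $\mathcal E(q)=\Psi(1)-\Psi(q)$, and let $W=[w_j]_{j\in S}$.

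**The scalar recursion.** Before normalization, step 3 gives $u_l^\top w_j=\mathbf 1\{l=j\}$ up to negligible errors. By Lemma 4, after normalization we have $\|W\|\le6/\gamma$ and $\gamma^2/30\le q_j\le1-c\omega^2$.

The map $q\mapsto q'$ in (6) is increasing, and $q'\le1-c\omega^2$. For $j\in S$, the bound $\Psi'(q)\ge2\beta_2^2q$ gives $q'/(1-q')\ge(1+\gamma)q$. So $q_j\ge\gamma^2/30$ at all times.

If $\hat v_j^2\mathcal E(q)\ge(1+\gamma)\alpha_\sigma\omega^2$, the definition (1) gives

$$\frac{q'}{1-q'}=\frac{\hat v_j^2\Psi'(q)}{\omega^2}\ge\frac{\hat v_j^2\mathcal E(q)}{\alpha_\sigma\omega^2}\cdot\frac q{1-q}\ge(1+\gamma)\frac q{1-q}.$$

After a bounded number of steps, therefore,

$$\hat v_j^2\,\mathcal E(q_j)\le(1+\gamma)\alpha_\sigma\omega^2,\tag{16}$$

and by monotonicity this persists. For $j\notin S$, put $q_j=0$. By (2) and the definition of $S$,

$$v_j^2\,\mathcal E(0)\le(1+2\gamma)^2\alpha_\sigma\omega^2.\tag{17}$$

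**The iterates follow the recursion.** We show by induction over the $N$ steps that:

- $\|W\|\le C$;
- $u_j^\top w_j=\sqrt{q_j}+o(1)$;
- $u_l^\top w_j$, for $l\ne j$, and $|h_j-Gw_j|$ are negligible.

These hold after step 3. Write $\xi_j=\xi_{q_j}$. Hermite expansion gives

$$\mathbb E\,\xi_j(g_0)^2=\Psi'(q_j),\qquad \mathbb E[\phi'(u_l^\top g)\,\xi_j(w_j^\top g)]=\Psi'\big(\sqrt{q_j}\,u_l^\top w_j\big).$$

By Lemma 3(a), the new mismatch $|h_j'-Gw_j'|$ is negligible and, up to a negligible error,

$$w_j'=\big(v_j\Psi'(q_j)+o(1)\big)u_j+m_0^{-1}F^\top(R\odot\xi_j(h_j)).$$

The second terms are orthogonal to the range of $U$. By (7) and Lemmas 6 and 8, their Gram matrix is $\omega^2\big[\mathbb E\,\xi_j(w_j^\top g)\xi_l(w_l^\top g)\big]_{j,l}$, up to $o(1)$ in spectral norm. In particular,

$$\|w_j'\|^2=v_j^2\Psi'(q_j)^2+\omega^2\Psi'(q_j)+o(1).$$

After normalization and the sign correction, the overlap with $u_j$ is therefore $\sqrt{q_j'}+o(1)$.

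It remains to control the correlations between neurons. Let $c_p\in\mathbb R^S$ list the $p$th Hermite coefficients of the functions $\xi_j/\sqrt{\Psi'(q_j)}$. The correlation matrix $\mathsf C$ of the variables $\xi_j(w_j^\top g)$ satisfies

$$\mathsf C-I=(W^\top W-I)\odot\sum_{p\ge1}(c_pc_p^\top)\odot(W^\top W)^{\odot(p-1)}.$$

The sum is positive semidefinite with unit diagonal. By Schur's inequality, $\|\mathsf C-I\|\le\|W^\top W-I\|$.

Let $W_+$ be the new normalized matrix, and let $\Delta=\mathrm{diag}\big(s_j\sqrt{1-q_j'}\big)$. Then $W_+^\top W_+-I=\Delta(\mathsf C-I)\Delta+o(1)$. Hence

$$\|W_+^\top W_+-I\|\le(1-\gamma^2/30)\,\|W^\top W-I\|+o(1).$$

This closes the induction. It also shows that a large constant $N$ makes $\|W^\top W-I\|$ as small as we wish. So (9a) and (9b) hold for the new predictor.

**The new residual.** Up to a constant, $f-\hat f$ is $(b-\hat b)^\top g$ plus one term for each neuron. The term for neuron $j$ has variance $v_j^2\mathcal E(q_j)+o(1)$.

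Since $\phi$ and $\phi_q$ are even and centered, every cross covariance is at most a constant times the square of the corresponding inner product. Only the inner products $w_j^\top w_l$ are not negligible. They contribute at most $C\|W^\top W-I\|_F^2\le Cr\|W^\top W-I\|^2$. For large $N$, (16) and (17) give

$$\mathrm{Var}(f-\hat f)\le(1+5\gamma)\,\alpha_\sigma r\omega^2\le\frac{1+5\gamma}{1+\varepsilon/2}\,\tau_\ell^2\le(1-\gamma)\,\tau_{\ell+1}^2.$$

This is (9c).

Finally, suppose that $S$ contains every neuron. Since $\mathcal E(q)\ge\beta_2^2(1-q)$, (16) gives $1-q_j\le C\omega^2$. For large $N$,

$$\|W-U\|^2\le\|W^\top W-I\|+2\max_j(1-\sqrt{q_j})+o(1)\le C\omega^2.\qquad∎$$

## G Proofs of the Propositions

*Proof of Proposition 1.* We have

$$\frac{\Psi'(q)}q-\frac{\Psi(1)-\Psi(q)}{1-q}=\sum_{k\ge2}\beta_k^2\sum_{i=0}^{k-1}(q^{k-2}-q^i)\ge(1-q)\Big(\beta_2^2-\sum_{k\ge4}\binom k2\beta_k^2\Big).$$

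Also $\mathbb E\,\sigma''^2=\sum_kk(k-1)\beta_k^2$ and $(\mathbb E\,\sigma'')^2=2\beta_2^2$. Under the stated condition the right side is nonnegative, so $\alpha_\sigma=1$.

For softplus, $\frac14(1-x^2/4)\le\sigma''(x)\le\frac14$ and $\sigma''>0$. Hence $\mathbb E\sigma''\ge3/16$ and $\mathbb E\sigma''^2\le\frac14\mathbb E\sigma''\le2(\mathbb E\sigma'')^2$.

For GELU, $\sigma''(x)=(2-x^2)e^{-x^2/2}/\sqrt{2\pi}$. This gives $(\mathbb E\sigma'')^2=9/(16\pi)$ and $\mathbb E\sigma''^2=\sqrt3/(2\pi)$, so the condition holds.

For all four activations, $\sigma(x)-\sigma(-x)$ is linear and the regularity conditions are clear. The coefficient $\beta_4$ is proportional to $\mathbb E[\sigma''(g_0)(g_0^2-1)]$. This is nonzero for softplus because $\sigma''$ decreases strictly in $|x|$. It is nonzero for the other three by direct integration.

For ReLU and leaky ReLU, $\Psi'(q)$ is proportional to $\arcsin q$. With $q=\cos t$ and $0<t<\pi/2$, the ratio in (1) equals

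$$\cos t+\frac{\cos t}{\pi/2-t}\cdot\frac{t-\sin t}{1-\cos t}.$$

On this interval,

$$\cos t\le1-\frac{t^2}2+\frac{t^4}{24},\qquad \frac{\cos t}{\pi/2-t}\le\frac2\pi+\frac{4t}{\pi^2},\qquad \frac{t-\sin t}{1-\cos t}\le\frac t3\,(1+0.105\,t^2).$$

The middle bound holds by concavity, and the others by Taylor's theorem. So the ratio is at most $1+0.213t-0.286t^2$ for $t\le1$, and at most $1+0.213t-0.19t^2$ for $t\ge1$. Both are below $1.0397$ on their ranges. ∎

*Proof of Proposition 2.* Orthonormal matrices form an analytic manifold of dimension $nr-r(r+1)/2$. Outside a null set, the map from $U$ to the labels is analytic and has locally constant rank, which is at most $m$. By the constant rank theorem, the fiber through such a point has positive dimension. ∎
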